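\documentclass[aps,pra,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\br}{\bm{r}}
\newcommand{\bx}{\bm{\xi}}

\begin{document}

\title{The sharpest focusing of a cold atomic cloud by Gaussian beams of
given total power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how tightly a cold atomic cloud can be focused, in one or two
dimensions, by a thin lens made of any number of Gaussian beams with a given
total power and a given smallest waist. The least mean-square aberration
decays exponentially in a fractional power of the laser power, and we obtain
the exact leading coefficient of the exponent. An explicit array of
red-detuned beams attains it, and we prove that no red-detuned arrangement
has a larger one. Blue and mixed detunings are solved in the same way. At
equal waist and power the arrays have a strictly larger exponent than painted
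parabolic potentials, coaxial compound lenses and linearized Hermite--Gaussian
superpositions. For unlimited optical resolution the best red-detuned lens is
found in closed form at every power.
\end{abstract}

\maketitle

\section{Introduction}

The dipole force of far-detuned light has long been used to focus atoms
\cite{Bjorkholm}. It also provides lenses for delta-kick collimation
\cite{Ammann}, which reaches picokelvin expansion energies \cite{Kovachy}.
Duan, Zhou, Hong and Wang \cite{Duan} studied a very simple lens of this kind,
one red-detuned Gaussian beam placed across the path of a falling cloud. They
showed that only atoms below a critical transverse velocity converge, and they
calculated and measured the width of this part of the cloud. The cause of both
the loss and the blur is the anharmonicity of the potential. Anharmonicity
still limits matter-wave lenses, and the fringes and caustics that it produces
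have recently been analyzed \cite{Schwersenz,Guyomard}.

Widening the beam is an expensive cure, and three better ones are known.
Steuernagel \cite{Steuernagel} superposed Hermite--Gaussian modes so as to
cancel successive Taylor coefficients of the aberration, with large savings in
power. Neeraj \textit{et al.} \cite{Neeraj} combined attractive and repulsive
Gaussian kicks into a compound lens. Finally, a rapidly scanned beam can paint
a parabolic potential \cite{Roy}, and such time-averaged potentials have been
used as lenses \cite{Albers,Herbst}. To our knowledge, it has not been
established how small the aberration can be for given optical resources.

This work answers that question for thin lenses. The resources are the total
power and the smallest available waist, and the figure of merit is the
mean-square width of the \emph{whole} cloud. The main result,
Eq.~(\ref{main}), consists of a lower bound for all arrangements of beams and
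an explicit array that attains its exponent. The construction uses ideas from
approximation theory. Gauss quadrature is a standard way to build accurate
finite Gaussian mixtures \cite{Ma}. Polyanskiy and Wu \cite{Polyanskiy} showed
that it can outperform truncation and used it to make very flat mixtures.
Karvonen and S\"arkk\"a \cite{Karvonen} combined scaled Gauss--Hermite nodes
with the eigenfunctions of a Gaussian kernel. What is new here is the solution
of the power-constrained lens problem, including the sharp constant.

In Sec.~II we derive the bound, construct the array and extend its accuracy to
pulses of finite duration. In Sec.~III we compare it with the earlier lenses
and discuss the limits of the model. Section~IV contains the conclusion. All
results are analytical.

\section{Theory analysis}

Consider noninteracting atoms of mass $m$ released at time zero. Their
positions and velocities are independent Gaussian variables with rms values
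$s_0$ and $u$ along each axis; for a thermal cloud $u^2=k_BT/m$. After falling
for a time $t_o$ they meet a set of beams directed along $x$, with potential
\begin{equation}
U=-\sum_jU_j\exp\left[-\frac{(y-y_j)^2+(z-z_j)^2}{\sigma_j^2}\right].
\label{U}
\end{equation}
All waists obey $\sigma_j\ge\sigma_0$, and $U_j>0$ for red detuning. The beams
are mutually incoherent, for instance through small frequency offsets. The sum
may be an integral, which covers every painted potential. At a fixed magnitude
of the detuning, the power of a beam is proportional to $\sigma_j^2|U_j|$.

We treat two geometries together. For $d=1$ the atoms fall through static
beams with speed $gt_o$, as in Ref.~\cite{Duan}, and $\br=y$. For $d=2$ the
beams are flashed for a short time $\tau$, and $\br=(y,z)$. In both cases
$\br$ is measured from the center of the cloud, whose density $\rho(\br)$ at
the lens is a normalized Gaussian of variance $s^2=s_0^2+u^2t_o^2$ per axis.
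The image is observed a time $t$ later. Put $\kappa=1/t+u^2t_o/s^2$. In the
impulse (thin-lens) approximation the velocity changes by $\kappa\nabla w$,
where
\begin{equation}
w(\br)=\sum_j\mu_jG_{\sigma_j}(\br-\br_j),\quad
G_\sigma=\frac{e^{-r^2/\sigma^2}}{(\pi\sigma^2)^{d/2}}.
\label{w}
\end{equation}
Here $\mu_j=\pi\sigma_j^2U_j/(\kappa mgt_o)$ for $d=1$ and
$\mu_j=\pi\sigma_j^2U_j\tau/(\kappa m)$ for $d=2$. The power constraint is
therefore $\sum_j|\mu_j|\le P$. A wide Gaussian is a positive average of
displaced narrow ones. Hence every lens is a convolution $w=G*\mu$, with
$G=G_{\sigma_0}$ and a measure $\mu$ of total variation at most $P$. For red
detuning $\mu\ge0$, and for blue detuning $\mu\le0$.

The velocity just before the lens is $(u^2t_o/s^2)\br+\bm v_\perp$, where
$\bm v_\perp$ is independent of $\br$ and has variance $u^2s_0^2/s^2$ per
axis. The final position is $\br_f=\kappa t(\nabla w+\br)+t\bm v_\perp$, so
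\begin{align}
\langle r_f^2\rangle&=d\left(\frac{us_0t}{s}\right)^2+\kappa^2t^2E,
\label{width}\\
E&=\int|\nabla w+\br|^2\rho\,d\br .\label{E}
\end{align}
The first term is the focus of a perfect lens, and $E$ is the mean-square
aberration. Equation~(\ref{width}) is also exact for a quantum state with this
Wigner function, because the Weyl symbol of $[\hat p+F(\hat y)]^2$ is
$[p+F(y)]^2$. The first term then includes diffraction. Dividing by $t^2$ and
letting $t\to\infty$ shows that the same $E$ governs collimation.

Now we diagonalize $E$. Define $\eta$ and a length $\ell$ by
\begin{equation}
\sinh\eta=\frac{\sigma_0}{2s},\qquad \ell^2=s^2\sinh2\eta .
\label{eta}
\end{equation}
In the derivations we set $\ell=1$, so that $\sigma_0^2/2=\tanh\eta$ and
$2s^2+\sigma_0^2/2=\coth\eta$. The letter $C$ denotes positive constants that
depend only on $\eta$. Let
$\psi_k(\xi)=(2^kk!\sqrt\pi)^{-1/2}H_k(\xi)e^{-\xi^2/2}$ be the Hermite
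functions. For each axis, a Gaussian integration and Mehler's formula
\cite{Szego} give
\begin{align}
&\int G(y-\xi)G(y-\xi')\rho(y)\,dy\notag\\
&\quad=\frac1{2\pi}
e^{-[(\xi-\xi')^2\coth\eta+(\xi+\xi')^2\tanh\eta]/4}\notag\\
&\quad=B\sum_{k\ge0}e^{-2\eta k}\psi_k(\xi)\psi_k(\xi'),
\label{mehler}
\end{align}
with $B^2=(1-e^{-4\eta})/4\pi$. The series converges in the Schwartz space, so
tempered distributions may be applied to it term by term. Since
$\nabla w+\br=G*(\nabla\mu+\bx)$, we obtain
\begin{align}
E&=B^d\sum_\alpha e^{-2\eta|\alpha|}|\bm b_\alpha|^2,\label{series}\\
\bm b_\alpha&=\int\bx\,\psi_\alpha\,d\bx-\int\nabla\psi_\alpha\,d\mu .
\label{b}
\end{align}
Here $\psi_\alpha$ is a product of $d$ Hermite functions with total degree
$|\alpha|$. It is known that $|\psi_k|\le\pi^{-1/4}$ \cite{Indritz}, and the
ladder relation then gives $|\psi_k'|\le\pi^{-1/4}\sqrt{2k+1}$. As $\psi_k$ is
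an eigenfunction of the Fourier transform,
$|\int\psi_k|=\sqrt{2\pi}|\psi_k(0)|$ and
$|\int\xi\psi_k|=\sqrt{2\pi}|\psi_k'(0)|$. Consequently every lens satisfies
\begin{equation}
|\bm b_\alpha|^2\le\pi^{-d/2}\left[P+(2\pi)^{d/2}\right]^2(2|\alpha|+d).
\label{bbound}
\end{equation}

It is convenient to express the power as a radius $R$. A parabola
$(D-r^2)/2$ cut off at $r=R$ uses the power
$\frac12\int_{r<R}|D-r^2|\,d\br$. Red light requires $D\ge R^2$, blue light
requires $D\le0$, and mixed light allows any $D$. The cheapest choice is
$D=\gamma R^2$, with $\gamma=1$, $0$ and $2^{-2/d}$ respectively. We thus
define $R$ by
\begin{equation}
P=cR^{d+2},\qquad
\begin{array}{c|ccc}
c&\text{red}&\text{blue}&\text{mixed}\\ \hline
d=1&2/3&1/3&1/4\\
d=2&\pi/4&\pi/4&\pi/8
\end{array}
\label{R}
\end{equation}

We first derive the lower bound. Let $R$ be large, put $h=6\sqrt{\ln R}$ and
$K=(R+2h)^2/2$, and suppose that some lens has $E\le e^{-2\eta K}$. Introduce
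the smoothed profile $\tilde w=\phi*\mu$, where
$\phi=(2\pi)^{-d/2}e^{-r^2/2}$. The generating function of the Hermite
polynomials gives $\phi(\br-\bx)=\sum_\alpha f_\alpha(\br)\psi_\alpha(\bx)$,
and therefore
\begin{equation}
\nabla\tilde w+\br=\sum_\alpha f_\alpha(\br)\,\bm b_\alpha .
\label{smooth}
\end{equation}
With $\lambda=r^2/2$ the coefficients obey
\begin{equation}
\sum_{|\alpha|=k}f_\alpha^2=\frac{e^{-\lambda}\lambda^k}{(4\pi)^{d/2}k!}
\le e^{-(\sqrt k-\sqrt\lambda)^2}.
\label{poisson}
\end{equation}
The inequality follows from $k!\ge(k/e)^k$ and
$\ln(k/\lambda)\ge2-2\sqrt{\lambda/k}$.

By Eq.~(\ref{series}), $\sum_{|\alpha|\le K}|\bm b_\alpha|^2\le B^{-d}$. The
Cauchy--Schwarz inequality then shows that these terms contribute at most
$B^{-d/2}$ to Eq.~(\ref{smooth}). For $r\le R+h$ we have
$\sqrt K-\sqrt\lambda\ge h/\sqrt2$. Applying Eqs.~(\ref{bbound}) and
(\ref{poisson}) to each degree $k>K$, we bound the remaining terms by
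\begin{equation}
CPe^{-h^2/4}\sum_{k>K}k^{d/2}e^{-(\sqrt k-\sqrt K)^2/2}\le CR^{2d-6},
\label{tail}
\end{equation}
since the sum is at most $CR^{d+1}$. Thus $|\nabla\tilde w+\br|\le C$ for
$r\le R+h$. Integration from the origin gives, in the same region,
\begin{equation}
\left|\tilde w(\br)-(D-r^2)/2\right|\le CR,\qquad D=2\tilde w(0).
\end{equation}
For red light $\tilde w\ge0$, which forces $D\ge(R+h)^2-CR$. For blue light
$D\le0$. In all three cases the definition of $c$ yields
\begin{equation}
P\ge\int|\tilde w|\,d\br\ge c(R+h)^{d+2}-CR^{d+1}.
\label{area}
\end{equation}
Because $h\to\infty$, this contradicts Eq.~(\ref{R}). Hence, for all
sufficiently large $R$, every lens obeys
\begin{equation}
E>\exp\left[-\eta\left(R+12\sqrt{\ln R}\right)^2\right].
\label{lower}
\end{equation}

Next we construct a lens that reaches this exponent. Equation~(\ref{series})
tells us to cancel the low-order $\bm b_\alpha$. For this we take nodes
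$\bx_j$ and weights $\omega_j>0$ such that
\begin{equation}
\sum_j\omega_jF(\bx_j)=\int F\phi\,d\bx
\label{quad}
\end{equation}
for all polynomials $F$ of degree below $N$. For $d=1$ we use the
Gauss--Hermite rule with $N=2n$. Its nodes are the zeros of the monic Hermite
polynomial $\mathrm{He}_n$, and
$\omega_j=(n-1)!/[n\,\mathrm{He}_{n-1}(\xi_j)^2]$. For $d=2$ we use the polar
product rule \cite{Stroud} with $N=4n$. It has $n$ rings, on which $\xi^2/2$
is a zero of the Laguerre polynomial $L_n$. Each ring carries $N$ equally
spaced nodes that share its Gauss--Laguerre weight equally. The angular sum is
exact below degree $N$, and the radial sum is exact up to degree $2n-1$ in
$\xi^2$, so Eq.~(\ref{quad}) holds. Gershgorin's theorem, applied to the
three-term recurrences, places the zeros of $\mathrm{He}_n$ below $2\sqrt n$
and those of $L_n$ below $4n$. In both geometries, therefore,
$\xi_{\max}=\max_j|\bx_j|<A$, where $A=\sqrt{2N}$.

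The lens consists of beams of waist $\sigma_0$ with positions and strengths
\begin{equation}
\br_j=\ell\bx_j,\qquad
\mu_j=\ell^{d+2}\frac{\omega_j}{\phi(\bx_j)}\,p(\bx_j),
\label{design}
\end{equation}
where $p(\bx)=(\gamma\xi_{\max}^2-\xi^2)/2$. All beams are red for $\gamma=1$
and blue for $\gamma=0$. The function $p\nabla\psi_\alpha/\phi$ is a
polynomial of degree $|\alpha|+3$. For $|\alpha|\le N-4$, Eq.~(\ref{quad}) and
an integration by parts give
$\int\nabla\psi_\alpha\,d\mu=\int p\nabla\psi_\alpha\,d\bx
=\int\bx\psi_\alpha\,d\bx$, that is,
\begin{equation}
\bm b_\alpha=0\qquad(|\alpha|\le N-4).
\label{cancel}
\end{equation}

To bound the power of this array we use
\begin{equation}
S(\br)=\sum_j\frac{\omega_j\phi(\br-\bx_j)}{\phi(\bx_j)}
=e^{-r^2/2}\sum_j\omega_je^{\br\cdot\bx_j}.
\end{equation}
An $n$-point Gauss rule does not overestimate the integral of a function whose
$2n$th derivative is nonnegative \cite{Szego}. For $d=1$ this gives $S\le1$ at
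once. For $d=2$ put $\chi=r|\bx_j|$. The mean of $e^{\chi\cos\theta}$ over the
nodes of a ring differs from the Bessel function $I_0(\chi)$ by at most its
total variation divided by $N$. This error is below
$2e^\chi/N\le C\sqrt{1+\chi}\,I_0(\chi)/N$. Moreover, $I_0(r\xi)$ has
nonnegative derivatives of all orders in $\xi^2$, and its integral against
$\phi$ is $e^{r^2/2}$. Hence in both geometries
\begin{equation}
S(\br)\le1+C/A\qquad(r\le2A).
\label{S}
\end{equation}
Let $A$ be large and $a=\xi_{\max}+6\sqrt{\ln A}$. In the ball $r<a$ we have
$|\nabla p|\le2A$, and this ball holds all but $A^{-18}$ of the weight of
$\phi(\br-\bx_j)$. It follows that
$|p(\bx_j)|\le\int_{r<a}(|p|+CA)\,\phi(\br-\bx_j)\,d\br$. Summing over the
beams and using Eq.~(\ref{S}), we find
\begin{align}
\sum_j|\mu_j|&\le\left(1+\frac CA\right)\int_{r<a}(|p|+CA)\,d\br\notag\\
&\le c\left(A+C\sqrt{\ln A}\right)^{d+2}.
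\label{power}
\end{align}
The power $P$ thus suffices for an array with $2N=R^2-O(R\sqrt{\ln R})$.
Equations~(\ref{series}), (\ref{bbound}) and (\ref{cancel}) bound its
aberration by
\begin{equation}
E\le CN^{2d+2}e^{-2\eta N}.
\label{upper}
\end{equation}

The bounds (\ref{lower}) and (\ref{upper}) match. Restoring the units, we
conclude that for fixed $\sigma_0$ and $s$, and $P\to\infty$, the infimum
$E_{\min}$ over all lenses (\ref{w}) satisfies
\begin{equation}
\boxed{\ \ln\frac{s^2}{E_{\min}}\simeq
\frac{2\eta\tanh\eta}{\sigma_0^2}\left(\frac Pc\right)^{2/(d+2)}\ }
\label{main}
\end{equation}
with relative error $O[(\ell/R)\sqrt{\ln(R/\ell)}]$, and that the array
(\ref{design}) attains this law. For $d=1$ and red detuning the two outermost
nodes are dark, so the array has $n-2$ beams. Its first member, $n=3$, is a
single centered beam as in Ref.~\cite{Duan}. Apart from a power of $n$, each
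further beam divides the rms aberration by $e^{2\eta}$.

Now we remove the limit on the waist and allow any red-detuned profile, that
is, any $w\ge0$ with $\int w\,d\br\le P$ and finite $E$. The optimum is then
explicit at every power. It vanishes for $r\ge a$, and for $r<a$ it is
\begin{equation}
w_*=\frac{a^2-r^2}2-s^2\left[1-e^{-(a^2-r^2)/2s^2}\right]\ge0,
\label{wstar}
\end{equation}
where $a$ is now fixed by $\int w_*\,d\br=P$. To prove this, let
$\bm J=\rho(\nabla w_*+\br)$. This field is continuous, being $\br\rho(a)$
inside the ball and $\br\rho(r)$ outside. Its divergence equals
$d\cdot\rho(a)$ inside. Outside, where $w-w_*\ge0$, the divergence is
$(d-r^2/s^2)\rho(r)$, which is smaller. Hence
\begin{align}
&E[w]-E[w_*]-\int\rho\,|\nabla(w-w_*)|^2d\br\notag\\
&\qquad=-2\int(w-w_*)\,\nabla\cdot\bm J\,d\br\notag\\
&\qquad\ge-2d\cdot\rho(a)\int(w-w_*)\,d\br\ge0 .
\end{align}
There is no boundary term, since $\bm J$ is bounded and $w-w_*$ is integrable.
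Thus $w_*$ is the unique optimum, and every red-detuned thin lens obeys the
sharp inequality
\begin{equation}
E\ge\rho(a)^2\int_{r<a}\frac{r^2}{\rho}\,d\br+\int_{r>a}r^2\rho\,d\br .
\label{exact}
\end{equation}
At large power $a^2=R^2+2s^2+o(1)$, and the two terms are asymptotically
equal. Their sum is then $2/e$ times the aberration of the truncated parabola
of the same power. The exponent $R^2/2s^2$ agrees with the limit
$\sigma_0\to0$ of Eq.~(\ref{main}).

Finally we show that, for $d=2$, the accuracy of the array does not rest on
the impulse approximation. Let the potential $-m\Omega^2w$ act for any fixed
duration $\tau$ while following the free fall of the cloud center. In the
falling frame the exact equation of motion is $\ddot\br=\Omega^2\nabla w$. We
compare it with the perfect thick lens $\ddot\br_0=-\Omega^2\br_0$, which
images the source a time $t$ after the pulse if
\begin{equation}
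\Omega\tau=\operatorname{arccot}(\Omega t_o)+\operatorname{arccot}(\Omega t).
\end{equation}
The reference cloud stays Gaussian. Let $s_1$ and $s$ be its smallest and
largest widths during the pulse, and design the array for this $s$. The
reference density never exceeds $(s/s_1)^2\rho$, so the rms value of
$\nabla w(\br_0)+\br_0$ is at most $\varepsilon=(s/s_1)\sqrt E$.

Since $G$ is narrower than $\phi$, its second derivatives are bounded by
$C\phi$, and those of $w$ are bounded by $CA^2S$. The function $S$ decreases
along rays outside the nodes, so Eq.~(\ref{S}) holds everywhere. Thus
$\nabla w$ has the Lipschitz constant $L=CA^2$. At time $t'$ within the pulse,
the rms value $\delta$ of $\br-\br_0$ obeys
\begin{equation}
\delta(t')\le\Omega^2\int_0^{t'}(t'-t'')[L\delta(t'')+\varepsilon]\,dt'' .
\end{equation}
Iterating this inequality and adding the free flight, we obtain at the image
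\begin{equation}
\delta\le\varepsilon\left[\frac{\cosh(\Omega\tau\sqrt L)-1}{L}
+\frac{\Omega t\sinh(\Omega\tau\sqrt L)}{\sqrt L}\right].
\label{thick}
\end{equation}
The bracket is $e^{O(R)}$, so $\delta^2$ decays at least with the exponent
(\ref{main}), where $\Omega^2\tau$ replaces $\kappa$ in the definition of $P$.
This statement includes gravity, the source size and the vertical velocity
spread.

For quantum motion, the Gaussian Poincar\'e inequality bounds the variance of
$w+r^2/2$ in the reference state by $s^2\varepsilon^2$. The mean contributes
only a global phase. Duhamel's formula, applied to a purification of the
state, then bounds the trace distance between the true and the ideal final
states by $m\Omega^2\tau s\varepsilon/\hbar$.

\section{Result and discussion}

We compare the array with the earlier lenses for $d=1$, always at equal power,
equal smallest waist and the same allowed detunings. The outcome is collected
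in Table~\ref{tab}.

\begin{table}[b]
\caption{Large-power behavior of $(\sigma_0/R)^2\ln(s^2/E)$ for $d=1$. A
larger entry means a smaller aberration. The last entry is the optimum for
each choice of detuning.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lc}
Lens&Exponent\\ \hline
Single beam \cite{Duan}&$0$\\
Coaxial compound lens \cite{Neeraj}&$0$\\
Painted parabola \cite{Roy,Albers,Herbst}&$2\tanh^2\eta$\\
Linearized modes \cite{Steuernagel}&$\le\ln\cosh2\eta$\\
Array (\ref{design})&$2\eta\tanh\eta$
\end{tabular}
\end{ruledtabular}
\end{table}

For one centered beam of waist $\sigma$, minimizing Eq.~(\ref{E}) over the
depth gives
\begin{equation}
\frac E{s^2}=1-\frac{(1+4s^2/\sigma^2)^{3/2}}{(1+2s^2/\sigma^2)^3}.
\label{single}
\end{equation}
For a wide beam this is $6s^4/\sigma^4$, at a power
$P\simeq\sqrt\pi\sigma^3/2$. The aberration therefore falls only as
$P^{-4/3}$.

A coaxial compound lens may contain any number of beams of either sign, acting
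without free flight in between. Then $w'+y=yF(y^2)$, where
\begin{equation}
F(\zeta)=1-\frac2{\sqrt\pi}\sum_j\frac{\mu_j}{\sigma_j^3}
e^{-\zeta/\sigma_j^2}.
\end{equation}
In units $\ell=1$, both $|F|$ and $|F'|$ are at most $CP$ for
$\operatorname{Re}\zeta\ge0$. Suppose $E\le e^{-X}$ with $X$ large. On the
segment $1\le\zeta\le1+s^2X$ the density is at least $e^{-X/2}/C$, so
$\int F^2d\zeta\le Ce^{-X/2}$ there. With the bound on $F'$ this gives
$|F|^3\le CPe^{-X/2}$, and in particular $|F|\le CPe^{-X/6}$ on the segment.

Slit the half-plane $\operatorname{Re}\zeta>1$ along this segment. The map
$[(\zeta-1)^2-s^4X^2]^{1/2}$ shows that the harmonic measure of the slit, seen
from a real point beyond it, is $(2/\pi)\arcsin[s^2X/(\zeta-1)]$. The
two-constants theorem \cite{Ransford} then gives
\begin{equation}
|F(\zeta)|\le CP\exp\left[-\min\left(\frac X6,
\frac{s^2X^2}{3\pi\zeta}\right)\right]
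\end{equation}
for all $\zeta\ge1$. If $X$ were a sufficiently large multiple of
$R\sqrt{\ln R}$, we would have $|w'+y|\le2$ for $1\le|y|\le2R$. The even
function $w$ would then be within $O(R)$ of a parabola there, so that
$P\ge(2R)^3/4-O(R^2)$, contrary to Eq.~(\ref{R}). Every coaxial lens therefore
has $-\ln E\le CR\sqrt{\ln R}$, whereas the array reaches $\eta R^2$. Off-axis
beams are necessary for the optimum.

The painted parabola has $d\mu=\beta(a^2-\xi^2)\,d\xi/2$ on $|\xi|<a$. We
leave both $\beta$ and $a$ free, subject to the power constraint
$\beta a^3\le R^3$. Put $v^2=s^2+\sigma_0^2/2$, $\zeta=a/v$ and
$M(\zeta)=\int_{-\zeta}^\zeta\xi^2\phi\,d\xi$. Projecting $w'+y$ on
$\mathrm{He}_1(y/s)$ and $\mathrm{He}_3(y/s)$, we obtain from Bessel's
inequality
\begin{equation}
\frac E{s^2}\ge(1-\beta M)^2
+\frac{2s^4}{3v^4}\left[\beta\zeta^3\phi(\zeta)\right]^2 .
\label{paint}
\end{equation}
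The ratio $\zeta^3\phi/M$ decreases with $\zeta$, because its reciprocal is
$\int_{-1}^1\xi^2e^{\zeta^2(1-\xi^2)/2}d\xi$. Thus $E\to0$ requires
$a\to\infty$ and $\beta\to1$, and hence $a\le R[1+o(1)]$.

Now write $w'+y=(1-\beta)y+\beta F_a(y)$, where
$F_a=\int_{|\xi|>a}\xi\,G(y-\xi)\,d\xi$. By Laplace's method, the exponent of
$\int F_a^2\rho\,dy$ is
\begin{equation}
\min_y\left[\frac{2(a-y)^2}{\sigma_0^2}+\frac{y^2}{2s^2}\right]
=\frac{2a^2\tanh^2\eta}{\sigma_0^2}.
\end{equation}
The squared projection of $F_a$ on $y$ has the larger exponent $a^2/v^2$, so
adjusting $\beta$ cannot remove the leading error. This proves the entry in
Table~\ref{tab}. The array improves it by the factor $\eta\coth\eta>1$, and
the ratio of the two aberrations grows exponentially with $P^{2/3}$.
Physically, the finite waist spreads the edge of the painted region into the
cloud. The array compensates for this by the placement and strength of its
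beams.

In Ref.~\cite{Steuernagel} the odd modes up to order $2J+1$ of a blue-detuned
beam are combined so that the field is linear through that order. Let the
fundamental mode have intensity $e^{-y^2/\sigma_0^2}$ and put
$\lambda=y^2/2\sigma_0^2$. With the curvature matched on the axis, this
prescription gives
\begin{equation}
w=-\frac{y^2Q^2}2,\qquad Q=e^{-\lambda}\sum_{j=0}^J\frac{\lambda^j}{j!}.
\end{equation}
For large $J$ the function $Q$ approaches a step at $\lambda=J$, so the power
$\int|w|\,dy$ corresponds to $R^2\simeq2J\sigma_0^2$. Since $Q$ decreases with
$\lambda$, we have
$|w'+y|\ge|y|(1-Q)\ge|y|e^{-\lambda}\lambda^{J+1}/(J+1)!$. Inserting this in
Eq.~(\ref{E}) gives
\begin{equation}
\frac E{s^2}\ge\frac{\Gamma(2J+7/2)}{C\,[(J+1)!]^2(2\cosh2\eta)^{2J}}.
\end{equation}
Stirling's formula yields the entry $\ln\cosh2\eta$. It is strictly smaller
than $2\eta\tanh\eta$. Indeed, their difference vanishes at $\eta=0$ and has
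the positive derivative $2(1-\theta^2)[\eta-\theta/(1+\theta^2)]$, where
$\theta=\tanh\eta$.

The gain can be large with only a few beams. Take $\sigma_0=4s$, for which
$\ell\approx2.991s$ and $q=e^{-2\eta}=9-4\sqrt5$. For $n=6$,
Eq.~(\ref{design}) gives four red-detuned beams. They lie near $\pm1.844s$ and
$\pm5.650s$, with strengths of about $6.613\ell^3$ and $4.950\ell^3$. Thus
$P\approx23.1\ell^3$ and $R\approx9.75s$. The even coefficients $b_k$ vanish
by symmetry. The error of the Gauss--Hermite rule on $\xi^{2n}$ is $n!$, so
the first surviving coefficient is given by
\begin{equation}
b_{2n-3}^2=\sqrt\pi\,4^{n-2}\frac{(n!)^2}{(2n-3)!}.
\end{equation}
Bounding the later ones by Eq.~(\ref{bbound}), we find
\begin{equation}
E/s^2<92q^8+1300q^{10}<9\times10^{-9}.
\end{equation}
For a painted parabola of the same power, $v=3s$. If it has $E<10^{-4}s^2$,
then Eq.~(\ref{paint}) requires $\beta M>0.99$, and the power constraint gives
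$\zeta<3.27$. The second term of Eq.~(\ref{paint}) then shows that
$E/s^2>3.5\times10^{-5}$. The rms aberration of the four beams is therefore
more than 60 times smaller than that of any such parabola. A single beam,
widened to $\sigma\approx8.8s$ so as to use the same power, gives
$E/s^2\approx10^{-3}$.

The advantage over painting is greatest when the cloud is smaller than the
available waist, and it is modest in the opposite case. For example, take
$^{87}$Rb from a small source with the values $T=190$~nK, $t_o=7$~ms and
$\sigma_0=35~\mu$m of Ref.~\cite{Duan}. Then $s\approx30~\mu$m and
$\eta\approx0.56$. Asymptotically each added beam divides the rms aberration
by about 3, and the exponent exceeds that of the painted parabola by 10\%.

These statements have a definite scope. The lower bounds concern the
mean-square width behind a thin lens, and they do not cover several lenses
separated by free flight. For static beams we have kept the approximation of
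Ref.~\cite{Duan} that all atoms cross the light at one constant speed. It
requires a depth well below the kinetic energy, and its corrections are not
contained in $E$. The pulsed array of Eq.~(\ref{thick}) is free of this
restriction. Interactions, photon scattering and the variation of the waists
along $x$ have been neglected. In an experiment these effects, together with
errors in the beam powers and positions, will set a floor to the aberration.

\section{Conclusion}

We have found the sharp large-power law for the focusing of a cold atomic
cloud by a thin lens of Gaussian beams. One beam focuses only part of the
cloud, and its aberration falls as a power of the laser power. An array placed
at scaled quadrature nodes brings the width of the whole cloud exponentially
close to that of a perfect lens. Its exponent is the largest possible and is
strictly above those of the coaxial, painted and linearized-mode lenses. In
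two dimensions the array keeps this accuracy under the exact dynamics of a
finite pulse. For unlimited resolution, Eq.~(\ref{wstar}) is the best
red-detuned thin lens at every power. The same results apply to collimation
and may be useful for preparing atom-interferometer sources and for loading
microtraps.

\begin{thebibliography}{99}
\bibitem{Bjorkholm} J. E. Bjorkholm, R. R. Freeman, A. Ashkin, and D. B.
Pearson, Phys. Rev. Lett. \textbf{41}, 1361 (1978).
\bibitem{Ammann} H. Ammann and N. Christensen, Phys. Rev. Lett. \textbf{78},
2088 (1997).
\bibitem{Kovachy} T. Kovachy \textit{et al.}, Phys. Rev. Lett. \textbf{114},
143004 (2015).
\bibitem{Duan} Z. Duan, S. Zhou, T. Hong, and Y. Wang, \textit{The focusing
effect of cold atomic cloud with a red-detuned Gaussian beam},
arXiv:1108.3144.
\bibitem{Schwersenz} N. Schwersenz, N. Augst, and A. Roura,
\textit{Diffraction effects and aberrations in matter-wave lensing of BECs},
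arXiv:2612.35726.
\bibitem{Guyomard} J. Guyomard, J. Pahl, E. Rasel, and N. Gaaloul,
\textit{Universal fold caustics in anharmonic matter-wave lenses},
arXiv:2611.13032.
\bibitem{Steuernagel} O. Steuernagel, \textit{Optical lenses for atomic
beams}, arXiv:0810.4486; see also arXiv:0904.4342.
\bibitem{Neeraj} H. Neeraj, D. C. Spierings, J. McGowan, N. Mantella, and
A. M. Steinberg, \textit{Improving matter-wave lensing with multiple Gaussian
lenses}, Bull. Am. Phys. Soc. \textbf{68}(7), V01.47 (2023); see also the
2026 work on multiple kicks cited by M. Mamaev \textit{et al.},
arXiv:2610.08942.
\bibitem{Roy} R. Roy, A. Green, R. Bowler, and S. Gupta, Phys. Rev. A
\textbf{93}, 043403 (2016).
\bibitem{Albers} H. Albers \textit{et al.}, \textit{All-optical matter-wave
lens using time-averaged potentials}, arXiv:2109.08608.
\bibitem{Herbst} A. Herbst \textit{et al.}, \textit{Matter-wave collimation
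to picokelvin energies with scattering length and potential shape control},
arXiv:2310.04383.
\bibitem{Ma} Y. Ma, Y. Wu, and P. Yang, \textit{On the best approximation by
finite Gaussian mixtures}, arXiv:2404.08913.
\bibitem{Polyanskiy} Y. Polyanskiy and Y. Wu, \textit{Note on approximating
the Laplace transform of a Gaussian on a complex disk}, arXiv:2008.13372.
\bibitem{Karvonen} T. Karvonen and S. S\"arkk\"a, \textit{Gaussian kernel
quadrature at scaled Gauss--Hermite nodes}, arXiv:1803.09532.
\bibitem{Szego} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed.
(American Mathematical Society, Providence, 1975).
\bibitem{Indritz} J. Indritz, Proc. Am. Math. Soc. \textbf{12}, 981 (1961).
\bibitem{Stroud} A. H. Stroud, \textit{Approximate Calculation of Multiple
Integrals} (Prentice-Hall, Englewood Cliffs, 1971).
\bibitem{Ransford} T. Ransford, \textit{Potential Theory in the Complex
Plane} (Cambridge University Press, Cambridge, 1995). The theorem states that
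if an analytic function obeys $|F|\le M_0$ in a domain and
$|F|\le\epsilon M_0$ on a part of the boundary, then
$|F|\le\epsilon^{\omega}M_0$ at a point from which that part has harmonic
measure $\omega$.
\end{thebibliography}

\end{document}
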